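# A short proof of the free energy formula for non-convex spherical vector spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** H.-B. Chen recently identified the limit free energy of spherical vector spin glasses without any convexity assumption on the covariance. We give a short proof of his theorem in full generality. A Brascamp–Lieb bound and two integrations by parts show that the overlap concentrates in the finite Parisi recursion. An ordinary differential equation and Kakutani's fixed point theorem then give both bounds in the variational formula. The proof uses no ultrametricity, cavity computation, viscosity solutions or stochastic calculus.

## 1. Introduction

### 1.1 The theorem

Fix $D\ge1$ and $h\in\mathbb R^D$, and let $N>D$. For matrices write $x\cdot y=\operatorname{tr}(xy^\top)$ and $|x|^2=x\cdot x$. Let $I$ be the $D\times D$ identity matrix and $\mathbf 1=(1,\dots,1)^\top\in\mathbb R^N$. Let
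$$\xi(r)=\sum_{m\ge1}\Delta_m\cdot r^{\otimes m},\qquad r\in\mathbb R^{D\times D},$$
where the $\Delta_m$ are positive semidefinite $D^m\times D^m$ matrices with $\sum_m\rho^m|\Delta_m|<\infty$ for all $\rho>0$. The function $\xi$ need not be convex.

Let $H_N$ be the centered Gaussian field on $\mathbb R^{D\times N}$ with covariance $N\xi(\sigma\sigma'^\top/N)$. Under $P_N$, the rows of $\sigma$ are independent and uniform on the sphere of radius $\sqrt N$. The free energy is
$$\mathsf F_N=-\frac1N\mathbb E\log\int e^{H_N(\sigma)+h\cdot\sigma\mathbf 1}\,P_N(d\sigma).$$

Let $\mathcal Q$ be the set of right-continuous paths from $[0,1)$ to the positive semidefinite $D\times D$ matrices that are increasing for the order $\preceq$. Put
$$\mathcal Q_\rho=\mathcal Q\cap L^\rho,\qquad \mathcal P=\{p\in\mathcal Q:p\preceq I\},\qquad \langle p,q\rangle=\int_0^1p(s)\cdot q(s)\,ds .$$
Let $\mathfrak R$ be the Ruelle probability cascade with uniform overlap distribution. For $q\in\mathcal Q_\infty$, let the columns of $W^q(\alpha)\in\mathbb R^{D\times N}$ be independent centered Gaussian fields with covariance $q(\alpha\wedge\alpha')$, independent of $H_N$. With $q(1)=q(1-)$, the enriched free energy is
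$$\bar F_N(t,q)=-\frac1N\mathbb E\log\iint e^{\sqrt{2t}H_N(\sigma)-Nt\xi(\sigma\sigma^\top/N)+\sqrt2W^q(\alpha)\cdot\sigma-q(1)\cdot\sigma\sigma^\top+h\cdot\sigma\mathbf 1}\,P_N(d\sigma)\,\mathfrak R(d\alpha).\tag{1}$$
It is extended to $\mathcal Q_1$ by $L^1$-continuity.

For $v\in\mathbb R^D$, $q\in\mathcal Q_1$ and $\ell\succ0$, set $A_q(s)=2\int_0^s(q(s)-q(r))\,dr$ and
$$K(\ell,q)=\operatorname{tr}\ell-D-\log\det\ell+\ell^{-1}\cdot\big(2q(0)+vv^\top\big)+\int_0^1\log\frac{\det(\ell+A_q(s))}{\det\ell}\,\frac{ds}{s^2},$$
$$\psi_v(q)=\int_0^1\operatorname{tr}q(s)\,ds-\frac12\min_{\ell\succ0}K(\ell,q).$$
Let $\mathcal A^\circ=\{a\succ0:(a^2)_{dd}=1\text{ for all }d\}$. For $a\in\mathcal A^\circ$, put $\xi_a(r)=\xi(ara)$ and
$$f_a(t,q)=\sup_{p\in\mathcal P}\ \inf_{x\in\mathcal Q_2}\Big\{\psi_{ah}(x)+\langle q-x,p\rangle+t\int_0^1\xi_a(p(s))\,ds\Big\}.\tag{2}$$

**Theorem** (Chen [6, Theorem 1.1])**.** *We have*
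$$\lim_{N\to\infty}\mathsf F_N=\inf_{a\in\mathcal A^\circ}\Big\{f_a(\tfrac12,0)-\tfrac12\xi(a^2)-\log\det a\Big\},$$
*and, for all $t\ge0$ and $q\in\mathcal Q_2$,*
$$\lim_{N\to\infty}\bar F_N(t,q)=\inf_{a\in\mathcal A^\circ}\big\{f_a(t,aqa)-\log\det a\big\}.$$
*Both infima are attained.*

### 1.2 Previous work

The scalar spherical model was solved by Talagrand [22] and W.-K. Chen [12], and coupled copies of even models by Ko [16]. Chen and Mourrat [10] treated non-convex multi-species spherical models. They used the idea of Chen, Issa and Mourrat [8] that convexity of the initial condition can replace convexity of $\xi$.

The only proof of the Theorem known to me is that of [6]. It first fixes the self-overlap.

- The lower bound uses Mourrat's Hamilton–Jacobi bound [17] and the infinite-dimensional viscosity theory of Chen and Xia [11].
- The upper bound approximates the model by a product of blocks. It applies Ho's convergence theorem [14] and the critical-point representation of Chen and Mourrat [9] to the block model. A semiconcavity estimate then carries the critical relation to the limit.

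Both [17] and [9] rest on ultrametricity and synchronization.

There is a second line of work. Aronow and Lopatto [2] observed, for the Sherrington–Kirkpatrick model, that the Gaussian data are log-concave given a sampled configuration, and that symmetry removes the conditioning. Ho [14] used this idea to prove convergence for i.i.d. vector spins. Chen, Ho and Issa [7] and Boursier and Mourrat [4] used it to identify the limit for i.i.d. vector spins and for multi-species Ising spins, respectively; see also [1]. The proofs in [4, 7] go through a high-dimensional Parisi PDE, its diffusion, and viscosity solutions.

### 1.3 What is new

The statement is Chen's, and the use of log-concavity with symmetry is due to Aronow and Lopatto. The contribution here is a complete proof that quotes only the four standard facts of Section 1.4. It has two main steps.

1. **A discrete proof of overlap concentration** (Proposition 2). In the finite Parisi recursion, the conditional overlaps at two consecutive levels are close on average, by a martingale bound. They are also almost uncorrelated, by integration by parts. So their variances are small. This replaces the Parisi PDE and Itô calculus.

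2. **One interpolation for both bounds** (Proposition 4). For each $p$, an ODE produces a path $x_p$ at which the expression in braces in (2) nearly *equals* the free energy. This gives the lower bound. Choosing $p\in\partial\psi_{ah}(x_p)$ by Kakutani's theorem gives the upper bound. This replaces the viscosity theory, the critical-point representation and the separate proof of convergence.

We also make the external field Gaussian, a familiar device for spherical models. The symmetry group then acts transitively on the configurations with a given self-overlap, so no block approximation is needed.

Several other ideas are borrowed. Lemma 1(a) is Guerra's computation [13], and the subadditivity in Lemma 1(c) appears in Panchenko [20]. Interpolating along an ODE is the adaptive interpolation of Barbier and Macris [3], and our curves are generalized characteristics in the spirit of Subbotin [21]. The comparison of the sphere with a Gaussian measure and the convexity of $\psi_v$ follow [22, 6]. All of these steps are proved below.

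### 1.4 Facts quoted without proof

**(Q1)** *Brascamp–Lieb inequality* [5, Theorem 4.1]. If $z\in\mathbb R^n$ has density proportional to $e^{-|z|^2/2-V_0(z)}$ with $V_0$ smooth and convex, then $\operatorname{Var}T(z)\le\mathbb E|\nabla T(z)|^2$ for every smooth Lipschitz function $T$.

**(Q2)** *Kakutani's theorem* [15]. A set-valued map from a nonempty compact convex subset of $\mathbb R^n$ to itself, with closed graph and nonempty convex values, has a fixed point.

**(Q3)** *The sample correlation matrix* [18, Section 5.1]. Under $P_N$, the entries above the diagonal of $b=\sigma\sigma^\top/N$ have Lebesgue density proportional to $(\det b)^{(N-D-1)/2}$ on $\{b\succ0\}$.

**(Q4)** *Basic properties of cascades* ([19, Theorem 2.9] and [9, Propositions 4.6 and 5.1], with $\sigma$ viewed as one spin in $\mathbb R^{DN}$). For fixed $N$, the function $\bar F_N(t,\cdot)$ is $L^1$-Lipschitz on $\mathcal Q_\infty$, which defines it on $\mathcal Q_1$. For step paths, cascade averages are given by the Parisi recursion. Precisely, in the notation of Sections 2 and 3, if $q\in\mathcal C_k$ and the reference measure $\mu$ on $\mathbb R^{D\times N}$ has compact support, then
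$$\mathbb E\log\iint e^{\sqrt2W^q(\alpha)\cdot\sigma}\,\mu(d\sigma)\,\mathfrak R(d\alpha)=\Phi(y_{k-1}\cdot\sigma).$$

Constants $C$ never depend on $N$, except in the regularity remark of Section 2.

## 2. The Parisi recursion

Fix $k\ge1$ and a finite nonzero reference measure $\mu(d\sigma)$. Let $z=(z_0,\dots,z_{k-1})$ consist of independent finite-dimensional standard Gaussian vectors. Given a function $X(z,\sigma)$, define
$$X_k=X,\qquad X_{k-1}=\log\int e^X\,d\mu,\qquad X_{j-1}=\frac kj\log\mathbb E_{z_j}e^{\frac jkX_j}\quad(1\le j<k),\qquad\Phi(X)=\mathbb EX_0 .$$
The functional $\Phi$ is increasing and commutes with the addition of constants.

Put $z_k=\sigma$. The *tilted law* $\mathbf P$ draws $z_0$ from its Gaussian law. It then draws $z_j$, for $j=1,\dots,k$ in turn, with density $e^{\frac jk(X_j-X_{j-1})}$ relative to its Gaussian law (relative to $\mu$ if $j=k$). Multiplying these factors, the joint density of $(z,\sigma)$ is
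$$\exp\Big(X-\frac1k\sum_{j=0}^{k-1}X_j\Big).\tag{3}$$
Bold symbols refer to $\mathbf P$. We write $\mathbf E_j$ and $\mathbf{Var}_j$ for conditioning on $z_0,\dots,z_j$. Given $(z,\sigma)$, let $\sigma^j$ be a fresh sample from the conditional law of $\sigma$ given $z_0,\dots,z_j$. The pair $(\sigma,\sigma^j)$ is exchangeable.

A *linear model* is a function
$$X=\sum_{j<k}\Big(z_j\cdot\phi_j(\sigma)-\tfrac12|\phi_j(\sigma)|^2\Big)+B(\sigma)$$
with $\phi_j$ and $B$ bounded. Its *kernels* are $c_j(\sigma,\sigma')=\sum_{i\le j}\phi_i(\sigma)\cdot\phi_i(\sigma')$. We say that it *depends smoothly* on a parameter if $B$ is fixed and each $\phi_j$ is a finite linear combination of fixed bounded functions, with smooth coefficients.

In a linear model each $X_j$ is Lipschitz in $z$, so the tilting densities for $j<k$ are at most $Ce^{C|z_j|}$. By backward induction, $X_j$ is smooth in $z$ with bounded derivatives of positive order. It is also smooth in the parameters, with derivatives of polynomial growth in $z$. This justifies the differentiations and integrations by parts below.

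Let $\partial$ be a derivative in a parameter, or in a fixed direction of $(z_0,\dots,z_j)$. Differentiating the recursion gives
$$\partial X_j=\mathbf E_j\,\partial X.\tag{4}$$
A second differentiation gives $\partial^2X_{i-1}=\mathbf E_{i-1}\partial^2X_i+\frac ik\mathbf{Var}_{i-1}(\partial X_i)$ for $i>j$. For a directional derivative we have $\partial^2X=0$. Since $i/k\ge1/k$ and martingale increments are orthogonal, we obtain in that case
$$\partial^2X_j\ge\frac1k\,\mathbf{Var}_j(\partial X).\tag{5}$$
In particular, every $X_j$ is convex in $z$.

**Lemma 1.** *Consider linear models.*

*(a) If $X$ depends smoothly on $\theta\in\mathbb R$, then $\partial_\theta\Phi(X)=-\frac1{2k}\sum_{j<k}\mathbf E\,(\partial_\theta c_j)(\sigma,\sigma^j)$.*

*(b) Two models with the same $\mu$ satisfy*
$$|\Phi(X)-\Phi(X')|\le\frac1{2k}\sum_{j<k}\sup|c_j-c_j'|+\sup|B-B'|.$$

*(c) Cover the configuration space by $n$ sets of positive measure. Let $\Phi^i$ be the value of $\Phi(X)$ when $\mu$ is restricted to the $i$-th set. Then*
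$$0\le\Phi(X)-\max_i\Phi^i\le k\log n+n\sup_\sigma c_0(\sigma,\sigma)^{1/2}.$$

*Proof.* (a) By (4), $\partial_\theta\Phi=\sum_i\mathbf E\,(z_i-\phi_i(\sigma))\cdot\partial_\theta\phi_i(\sigma)$. The $z_i$-gradient of the exponent in (3) is $\phi_i(\sigma)-\frac1k\sum_{i\le j<k}\mathbf E_j\phi_i(\sigma)$. Gaussian integration by parts therefore gives
$$\partial_\theta\Phi=-\frac1k\sum_{j<k}\sum_{i\le j}\mathbf E\,\partial_\theta\phi_i(\sigma)\cdot\phi_i(\sigma^j).$$
Now use the exchangeability of $(\sigma,\sigma^j)$.

(b) Replacing $B$ by $B'$ changes $\Phi$ by at most $\sup|B-B'|$. Then apply (a) to $(\phi_j\cos\theta,\phi_j'\sin\theta)$ for $0\le\theta\le\pi/2$. The kernels of this model are $c_j\cos^2\theta+c_j'\sin^2\theta$.

(c) The first inequality is monotonicity. Let $X^i_j$ be the restricted recursions. The inequality
$$e^{\frac jkX_{j-1}}\le\sum_ie^{\frac jkX^i_{j-1}}$$
holds for $j=k$. It passes from $j+1$ to $j$: apply the subadditive map $x\mapsto x^{j/(j+1)}$ and average over $z_j$. At $j=1$ it gives $X_0\le k\log n+\max_iX_0^i$. Finally,
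$$\mathbb E\max_iX_0^i\le\max_i\Phi^i+\sum_i(\operatorname{Var}X_0^i)^{1/2},$$
and $\operatorname{Var}X_0^i\le\sup|\phi_0|^2$ by (4) and (Q1) with $V_0=0$. ∎

## 3. Overlap concentration at fixed self-overlap

Until the last step of Section 6, **we assume that $\xi$ is a polynomial**. We realize the Hamiltonian as
$$H_N(\sigma)=\sum_{m\ge1}N^{(1-m)/2}\,g_m\cdot\big(\Delta_m^{1/2}\sigma^{\otimes m}\big),$$
with finitely many independent standard Gaussian $D^m\times N^m$ matrices $g_m$. Let $g_0\in\mathbb R^N$ be one more standard Gaussian vector, and put $g=(g_0,g_1,\dots)$.

**Step paths.** Let $E_k$ be the space of symmetric-matrix-valued functions $q$ that take a constant value $q_j$ on each interval $[j/k,(j+1)/k)$. We give it the inner product $\langle\cdot,\cdot\rangle$. Put $\mathcal C_k=\mathcal Q\cap E_k$ and $\mathcal P_k=\mathcal P\cap E_k$. A *step path* is an element of $\bigcup_k\mathcal C_k$.

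For $q\in\mathcal C_k$, set $q_{-1}=0$ and
$$\Gamma_j=2(q_j-q_{j-1}),\qquad y_j=\sum_{i\le j}\Gamma_i^{1/2}\eta_i,$$
where the $\eta_i$ are independent standard Gaussian $D\times N$ matrices. The interior of the cone $\mathcal C_k$ consists of the paths with all $\Gamma_j\succ0$. In the recursion we take $z_0=(g,\eta_0)$ and $z_j=\eta_j$ for $1\le j<k$.

**The constrained model.** The orthogonal group acts transitively on
$$\mathbb U_N=\{u\in\mathbb R^{D\times N}:uu^\top=NI\}$$
by $u\mapsto uO$. Let $\nu_N$ be the invariant probability measure.

We will use the following *polar decomposition*. Suppose that a random $D\times N$ matrix $\omega$ has full rank and a law invariant under $\omega\mapsto\omega O$. Then $(\omega\omega^\top/N)^{-1/2}\omega$ has law $\nu_N$ and is independent of $\omega\omega^\top$. To see this, multiply $\omega$ on the right by an independent Haar matrix.

Fix $a\in\mathcal A^\circ$ and put $v=ah$. With $\mu=\nu_N$, define $F_{N,a}(t,q)=-\Phi(X)/N$, where
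$$X=\sqrt{2t}H_N(au)-Nt\xi(a^2)+(y_{k-1}+vg_0^\top)\cdot u-N\operatorname{tr}q_{k-1}.$$
This is a linear model with
$$c_j(u,u')=N\big(2t\xi_a(R)+(2q_j+vv^\top)\cdot R\big),\qquad R=\frac{uu'^\top}N,\qquad B=\frac N2|v|^2.\tag{6}$$
A level $j\ge1$ with $\Gamma_j=0$ acts as the identity in the recursion. Hence $F_{N,a}(t,q)$ does not depend on the $k$ used to represent $q$.

Write $F_N=F_{N,a}$. This function is smooth in $\sqrt t$ and the $\Gamma_j^{1/2}$. So it is continuous on $[0,\infty)\times\mathcal C_k$, and smooth in $(\sqrt t,q)$ for $q$ in the interior. Put
$$M_j=\mathbf E_ju\quad(\text{so }M_k=u),\qquad R_j=\frac{u(u^j)^\top}N,\qquad p_j=\mathbf ER_j=\frac{\mathbf EM_jM_j^\top}N .$$
Since $(M_j)$ is a martingale, $0\preceq p_0\preceq\dots\preceq p_{k-1}\preceq I$. Let $\nabla$ denote the gradient in $q\in E_k$. For interior $q$, Lemma 1(a) gives
$$\partial_tF_N=\frac1k\sum_{j<k}\mathbf E\,\xi_a(R_j)\quad(t>0),\qquad\nabla F_N=(p_j)_{j<k}\in\mathcal P_k.\tag{7}$$
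By integration and continuity, all step paths $q,q'$ satisfy
$$F_N(t,q)-F_N(t,q')\le\sup_{p\in\mathcal P}\langle p,q-q'\rangle\le\sqrt D\,\|q-q'\|_{L^1}.\tag{8}$$

**Proposition 2.** *Let $\delta>0$. If $\Gamma_j\succeq2\delta I$ for all $j<k$, then*
$$\frac1k\sum_{j<k}\mathbf E|R_j-p_j|^2\le\frac{2D}k+\frac{5D^2k}{\sqrt{\delta N}}.$$

*Proof.* Use $(g,y_0,\dots,y_{k-1})$ as linear coordinates for $z$. For $i<k$, both $X_i$ and $M_i$ depend only on $(g,y_i)$. Moving $\eta_i$ in the direction $\Gamma_i^{-1/2}w$ moves $y_i$ and $y_{k-1}$ in the direction $w$. So (4) and (5) give, for every $z$ and every fixed $w\in\mathbb R^{D\times N}$,
$$w\cdot\nabla_{y_i}X_i=w\cdot M_i,\qquad k\,(w\cdot\nabla_{y_i})^2X_i\ge\mathbf{Var}_i(w\cdot u).\tag{9}$$

Fix $j<k$ and $d,d'\le D$. Let $w=w(u)$ be the matrix whose row $d'$ is row $d$ of $u/N$ and whose other rows vanish. Then $|w|^2=1/N$, and $w\cdot M=(uM^\top)_{dd'}/N$ for every $M$. Put
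$$r=w\cdot u^j=(R_j)_{dd'},\qquad S=w\cdot M_j,\qquad S'=w\cdot M_{j+1}.$$
These variables lie in $[-1,1]$.

By (3), the law of $z$ given $u$ has Lebesgue density proportional to $e^{-V}$, where
$$V=\tfrac12|z|^2-X+\frac1k\sum_{i<k}X_i .$$
Let $\partial=w\cdot\nabla_{y_j}$, with $u$, $g$ and all the other $y_i$ held fixed. By (9),
$$\partial V=L+\frac Sk,\qquad L=\begin{cases}w\cdot\big(\Gamma_j^{-1/2}\eta_j-\Gamma_{j+1}^{-1/2}\eta_{j+1}\big),&j<k-1,\\[2pt] w\cdot\big(\Gamma_j^{-1/2}\eta_j-u\big),&j=k-1.\end{cases}$$

*Step 1: $L$ is nearly constant.* Given $u$, the function $X$ is affine in $z$ and the $X_i$ are convex, so (Q1) applies. The function $L$ is affine in $z$, with $|\nabla_zL|^2\le1/(\delta N)$. Hence $\mathbf{Var}(L\mid u)\le1/(\delta N)$.

For orthogonal $O$, consider the map
$$(u,\ \eta_i,\ g_0^\top,\ g_m)\longmapsto(uO,\ \eta_iO,\ g_0^\top O,\ g_mO^{\otimes m}).$$
It preserves $\nu_N$, the Gaussian law of each $z_i$, and the functions $X$ and $L$. It therefore preserves every $X_i$. Thus $\mathbf E(L\mid u)$ takes the same value at $u$ and $uO$, and by transitivity it is constant. We conclude that $\mathbf{Var}\,L\le1/(\delta N)$.

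*Step 2: integration by parts.* For $T\in\{1,S,S'\}$ we have $\mathbf E[T\,\partial V]=\mathbf E\,\partial T$. The case $T=1$ shows that $\partial V$ is centered. Hence, for $T\in\{S,S'\}$,
$$\big|\mathbf{Cov}(S,T)-k\,\mathbf E\,\partial T\big|=k\,|\mathbf{Cov}(L,T)|\le\kappa:=\frac k{\sqrt{\delta N}}.\tag{10}$$

First take $T=S'$. Since $M_{j+1}$ does not depend on the coordinate $y_j$, we have $\partial S'=0$. Therefore
$$\mathbf{Var}\,S\le\mathbf{Var}(S'-S)+2\,\mathbf{Cov}(S,S')\le\mathbf E(S'-S)^2+2\kappa .$$

Next take $T=S$. We have $\mathbf E(r\mid z,u)=S$, and (9) gives $\mathbf{Var}(r\mid z,u)\le k\,\partial^2X_j=k\,\partial S$. Therefore
$$\mathbf{Var}\,r\le\mathbf{Var}\,S+k\,\mathbf E\,\partial S\le2\,\mathbf{Var}\,S+\kappa\le2\,\mathbf E(S'-S)^2+5\kappa .$$

*Step 3: summation.* Sum over $d$ and $d'$. Since $u$ has operator norm $\sqrt N$,
$$\mathbf E|R_j-p_j|^2\le\frac2{N^2}\mathbf E\big|u(M_{j+1}-M_j)^\top\big|^2+5D^2\kappa\le\frac2N\mathbf E|M_{j+1}-M_j|^2+5D^2\kappa .$$
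Now average over $j$, using $\sum_j\mathbf E|M_{j+1}-M_j|^2\le\mathbf E|u|^2=DN$. ∎

Put $\mathsf H(p)=\int_0^1\xi_a(p(s))\,ds$. In (7), expand $\xi_a(R_j)$ to second order around $p_j=\mathbf ER_j$. The linear term has mean zero. So for $t>0$, under the hypothesis of Proposition 2,
$$\big|\partial_tF_N-\mathsf H(\nabla F_N)\big|\le C\Big(\frac1k+\frac k{\sqrt{\delta N}}\Big),\tag{11}$$
where $C$ depends only on $\xi$ and $D$.

## 4. The initial condition

**Lemma 3.** *The minimum defining $\psi_v$ is attained, and $\psi_v$ is convex on $\mathcal Q_1$. For every step path $q$, we have $F_N(0,q)\to\psi_v(q)$. For all $q,q'\in\mathcal Q_1$,*
$$\psi_v(q)-\psi_v(q')\le\sup_{p\in\mathcal P}\langle p,q-q'\rangle.\tag{12}$$

*Proof. Step 1: the explicit formula.* We have $A_q(s)=2\int_{(0,s]}r\,dq(r)\succeq0$. Tonelli's theorem and the bound $\log(1+x)\le x$ give
$$\int_0^1\operatorname{tr}A_q(s)\,\frac{ds}{s^2}=2\int_0^1\operatorname{tr}\big(q(s)-q(0)\big)\,ds,\qquad0\le\log\frac{\det(\ell+A_q)}{\det\ell}\le\|\ell^{-1}\|_{\rm op}\operatorname{tr}A_q.\tag{13}$$
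So $K(\cdot,q)$ is finite and continuous, and
$$K(\ell,q)\ge\operatorname{tr}\ell-D-\log\det\ell,\qquad K(I,q)\le|v|^2+2\int_0^1\operatorname{tr}q .$$
The minimum is therefore attained, in a compact subset of $\{\ell\succ0\}$ that depends only on $v$ and an upper bound for $\int\operatorname{tr}q$. Since $A_q$ is linear in $q$ and $\log\det$ is concave, each $K(\ell,\cdot)$ is concave. Hence $\psi_v$ is convex.

Put $q^{(n)}(s)=q(\lfloor ns\rfloor/n)$. Then $q^{(n)}(0)=q(0)$, $q^{(n)}\preceq q$, and $q^{(n)}\to q$ almost everywhere and in $L^1$. The functions $s^{-2}\operatorname{tr}A_{q^{(n)}}(s)$ converge almost everywhere, and by (13) their integrals converge to the integral of the limit. Using their multiples as majorants in the generalized dominated convergence theorem, we get $K(\ell_n,q^{(n)})\to K(\ell,q)$ whenever $\ell_n\to\ell\succ0$. All minimizers lie in one compact set, so
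$$\psi_v(q^{(n)})\to\psi_v(q).\tag{14}$$

*Step 2: a Gaussian model.* Let $q\in\mathcal C_k$, $y=y_{k-1}+vg_0^\top$ and $Y'=y\cdot u$. Then
$$F_N(0,q)=\operatorname{tr}q_{k-1}-\Phi(Y')/N .$$
Take as reference measure the standard Gaussian law of $\omega\in\mathbb R^{D\times N}$, and put $b=\omega\omega^\top/N$ and $u=b^{-1/2}\omega$. By the polar decomposition, this does not change $\Phi(Y')$. For standard Gaussian $\omega$,
$$\mathbb E|\omega-u|^2=N\,\mathbb E|b^{1/2}-I|^2\le N\,\mathbb E|b-I|^2=D(D+1).\tag{15}$$

For $\ell\succ0$, put $\ell_j=\ell+A_q(j/k)$, so that $\ell_0=\ell$ and $\ell_j=\ell_{j-1}+\frac jk\Gamma_j$. Define
$$Y=y\cdot\omega-\frac N2(\ell_{k-1}-I)\cdot(b-I).$$
Integrating over $\omega$ gives
$$Y_{k-1}=\frac12\,y\cdot\ell_{k-1}^{-1}y+\frac N2\big(\operatorname{tr}\ell_{k-1}-D-\log\det\ell_{k-1}\big).$$
For $x\in\mathbb R^D$ and a standard Gaussian vector $\eta\in\mathbb R^D$, completing the square gives
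$$\frac kj\log\mathbb E\exp\Big(\frac j{2k}(x+\Gamma_j^{1/2}\eta)\cdot\ell_j^{-1}(x+\Gamma_j^{1/2}\eta)\Big)=\frac12\,x\cdot\ell_{j-1}^{-1}x+\frac k{2j}\log\frac{\det\ell_j}{\det\ell_{j-1}}.$$
Applying this to each column at each level, we find
$$\begin{aligned}\frac2N\Phi(Y)&=\operatorname{tr}\ell_{k-1}-D-\log\det\ell_{k-1}+\sum_{j=1}^{k-1}\frac kj\log\frac{\det\ell_j}{\det\ell_{j-1}}+\ell^{-1}\cdot(2q_0+vv^\top)\\&=K(\ell,q)+2\operatorname{tr}q_{k-1}-2\int_0^1\operatorname{tr}q .\end{aligned}\tag{16}$$
The second equality uses $\int_{j/k}^1s^{-2}ds=k/j-1$ and $\ell_{k-1}=\ell+2q_{k-1}-2\int_0^1q$.

Choose $\ell$ to minimize $K(\cdot,q)$. Then (16) reads $\psi_v(q)=\operatorname{tr}q_{k-1}-\Phi(Y)/N$. We now show that $|\Phi(Y)-\Phi(Y')|\le C\sqrt N$.

*Step 3: Jensen's inequality in both directions.* Let $\mathbf P$ be the tilted law of $Y$. Formula (4) holds for $Y$, since all the integrals are Gaussian. The derivative of (16) in $\ell$ vanishes at the minimizer, so (4) gives $\mathbf Eb=I$.

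By (3), the $N$ columns of $(y,\omega)$ are i.i.d. centered Gaussian vectors under $\mathbf P$, with a law that does not depend on $N$. Hence $\mathbf E|y|^2\le CN$, and $\omega$ is standard Gaussian under $\mathbf P$ as well. For $1\le j\le k$,
$$Y'_{j-1}-Y_{j-1}=\frac kj\log\mathbf E_{j-1}e^{\frac jk(Y'_j-Y_j)}\ge\mathbf E_{j-1}(Y'_j-Y_j).$$
Iterating, and using (15) and the Cauchy–Schwarz inequality,
$$\Phi(Y')-\Phi(Y)\ge\mathbf E(Y'-Y)=\mathbf E\,y\cdot(u-\omega)\ge-C\sqrt N .$$

For the converse, work under the reference measure. There $b$ is independent of $u$ and $\mathbb Eb=I$. The law of $b$ is invariant under orthogonal conjugation, so $\mathbb Eb^{1/2}=\tau I$ for some scalar $\tau$. By (15), $|\tau-1|\le C/\sqrt N$. Jensen's inequality in the variable $b$, followed by Lemma 1(b), gives
$$\Phi(Y)\ge\Phi(\tau Y')\ge\Phi(Y')-CN|1-\tau^2|\ge\Phi(Y')-C\sqrt N .$$

Thus $F_N(0,q)\to\psi_v(q)$. Inequality (12) follows from (8) for step paths, and then from (14) in general. ∎

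## 5. Interpolation and a fixed point

**Proposition 4.** *For every $a\in\mathcal A^\circ$, $t\ge0$ and step path $q$, we have $F_{N,a}(t,q)\to f_a(t,q)$.*

*Proof.* Write $\psi=\psi_{ah}$ and
$$J(x,p)=\psi(x)+\langle q-x,p\rangle+t\,\mathsf H(p).$$
In this proof, $C$ depends only on $\xi$, $D$ and $t$. For $x\in\mathcal Q_1$, let $\bar x\in\mathcal C_k$ be obtained by averaging $x$ over each interval $[j/k,(j+1)/k)$. Then $\langle x,x'\rangle=\langle\bar x,x'\rangle$ for all $x'\in E_k$.

Suppose first that $q$ is in the interior of $\mathcal C_k$. Then all paths in $q+\mathcal C_k$ satisfy the hypothesis of Proposition 2 with the same $\delta>0$.

*Step 1: the interpolation.* Let $\nabla\xi_a$ be the gradient of $\xi_a$ on symmetric matrices. For $c,r\succeq0$, the number $c\cdot\nabla\xi_a(r)$ is a sum of terms
$$\Delta_m\cdot\big((ara)^{\otimes i}\otimes aca\otimes(ara)^{\otimes(m-1-i)}\big).$$
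Each term is nonnegative and increasing in $r$. Hence, for $p,p'\in\mathcal P_k$,
$$\beta(p',p):=\int_0^1\nabla\xi_a\big(p+\theta(p'-p)\big)\,d\theta\in\mathcal C_k,\qquad\langle\beta(p',p),p'-p\rangle=\mathsf H(p')-\mathsf H(p).$$

For $p\in\mathcal P_k$, consider the ordinary differential equation in $E_k$
$$\dot x(s)=\beta\big(\nabla F_N(t-s,x(s)),\,p\big),\qquad x(0)=q,\qquad0\le s\le t .$$
On the interior of $\mathcal C_k$, the right side is continuous in $(s,x,p)$ and locally Lipschitz in $(x,p)$. By (7), it lies in a bounded subset of $\mathcal C_k$ that does not depend on $N$ or $p$. So the solution exists on $[0,t]$ and stays in a compact set $\mathcal K\subset q+\mathcal C_k$ that does not depend on $N$ or $p$. Its endpoint $x_p:=x(t)$ is continuous in $p$.

Along the solution, for $s<t$,
$$\frac d{ds}\Big[F_N(t-s,x(s))-\langle p,x(s)\rangle\Big]=-\partial_tF_N+\mathsf H(\nabla F_N)-\mathsf H(p).$$
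Integrate over $[0,t]$ and use (11). By Lemma 3 and (8), $F_N(0,\cdot)\to\psi$ uniformly on $\mathcal K$. We obtain
$$|F_N(t,q)-J(x_p,p)|\le\varepsilon_N\quad\text{for every }p\in\mathcal P_k,\qquad\text{where }\limsup_{N\to\infty}\varepsilon_N\le\frac Ck.\tag{17}$$

*Step 2: the lower bound.* Let $p\in\mathcal P$. Monotonicity gives $|p(s)-p(r)|\le|\operatorname{tr}p(s)-\operatorname{tr}p(r)|$, so $\|p-\bar p\|_{L^1}\le D/k$. Since $q-x_{\bar p}\in E_k$,
$$\inf_{x\in\mathcal Q_2}J(x,p)\le J(x_{\bar p},p)\le J(x_{\bar p},\bar p)+\frac Ck\le F_N(t,q)+\varepsilon_N+\frac Ck .$$
Taking the supremum over $p$ gives $f_a(t,q)\le F_N(t,q)+\varepsilon_N+C/k$.

*Step 3: the upper bound.* For $x$ in the interior of $\mathcal C_k$, let $\partial\psi(x)\subset E_k$ be the subdifferential of the continuous convex function $\psi|_{\mathcal C_k}$. It is nonempty and convex, and its graph is closed. If $p'\in\partial\psi(x)$, then by (12) every small $\zeta\in E_k$ satisfies
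$$\langle p',\zeta\rangle\le\psi(x+\zeta)-\psi(x)\le\max_{p\in\mathcal P_k}\langle p,\zeta\rangle .$$
Since $\mathcal P_k$ is compact and convex, the separation theorem gives $p'\in\mathcal P_k$.

Thus (Q2) applies to the map $p\mapsto\partial\psi(x_p)$ on $\mathcal P_k$. It gives a $p$ with $p\in\partial\psi(x_p)$. This says that $x_p$ minimizes $J(\cdot,p)$ over $\mathcal C_k$.

It also minimizes $J(\cdot,p)$ over $\mathcal Q_2$. Indeed, for $x\in\mathcal Q_2$ and $p'\in\mathcal P$, both paths are increasing, so
$$\langle p',x-\bar x\rangle=\frac k2\sum_{j<k}\iint_{[j/k,(j+1)/k)^2}\big(p'(s)-p'(r)\big)\cdot\big(x(s)-x(r)\big)\,ds\,dr\ge0 .$$
By (12), $\psi(\bar x)\le\psi(x)$. Hence $J(x,p)\ge J(\bar x,p)\ge J(x_p,p)$. By (2) and (17),
$$f_a(t,q)\ge J(x_p,p)\ge F_N(t,q)-\varepsilon_N .$$

*Step 4: conclusion.* We have shown that
$$\limsup_{N\to\infty}|F_N(t,q)-f_a(t,q)|\le C/k$$
on the interior of $\mathcal C_k$. By (8) and (2), both $F_N(t,\cdot)$ and $f_a(t,\cdot)$ are $\sqrt D$-Lipschitz for the $L^1$ norm. So the bound holds on all of $\mathcal C_k$. A step path belongs to $\mathcal C_k$ for arbitrarily large $k$, which finishes the proof. ∎

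## 6. Proof of the Theorem

Let $\bar F_N^\lambda(t,q)$ be (1) with $\lambda N\xi(\sigma\sigma^\top/N)$ added to the exponent. We consider two cases: $\lambda=0$, which gives $\bar F_N(t,q)$, and $(\lambda,t,q)=(\frac12,\frac12,0)$, which gives $\mathsf F_N$. In both we must prove that
$$\bar F_N^\lambda(t,q)\to\inf_{\mathcal A^\circ}G,\qquad G(a):=f_a(t,aqa)-\lambda\xi(a^2)-\log\det a,\tag{18}$$
and that the infimum is attained. In Steps 1 and 2, $\xi$ is a polynomial and $q\in\mathcal C_k$.

*Step 1: a Gaussian external field.* Replace $h\cdot\sigma\mathbf 1$ by $h\cdot\sigma x$, with $x\in\mathbb R^N$. By rotation invariance, the resulting free energy depends only on $|x|$. It is Lipschitz in $x$ with constant $|h|\sqrt{D/N}$. Moreover,
$$\mathbb E\big(|g_0|-\sqrt N\big)^2\le\frac1N\mathbb E\big(|g_0|^2-N\big)^2=2 .$$
So taking $x=g_0$ and averaging changes the free energy by $O(N^{-1/2})$.

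Write $\sigma=au$ with $a=(\sigma\sigma^\top/N)^{1/2}$. By the polar decomposition, $P_N$ becomes $\pi_N(da)\,\nu_N(du)$, where $\pi_N$ is a probability measure on $\mathcal A^\circ$. Applying (Q4) conditionally on $g$, we get
$$\bar F_N^\lambda(t,q)=-\Phi_N/N+O(N^{-1/2}).$$
Here $\Phi_N$ is the value of $\Phi$ for the linear model with reference measure $\pi_N\otimes\nu_N$ and
$$c_j=N\big(2t\xi(R)+(2q_j+hh^\top)\cdot R\big),\qquad R=a\,\frac{uu'^\top}N\,a',\qquad B=N\Big(\tfrac12|ah|^2+\lambda\xi(a^2)\Big).\tag{19}$$

*Step 2: Laplace's method.* By (6) and Lemma 1(b), the map $a\mapsto F_{N,a}(t,aqa)$ is Lipschitz on the bounded set $\mathcal A^\circ$, uniformly in $N$. By Proposition 4, $G+\log\det$ is therefore Lipschitz and bounded.

Let $\mathcal B\subset\mathcal A^\circ$ be relatively open with diameter at most $\varepsilon$, and let $a_0\in\mathcal B$. Let $\Phi_N^{\mathcal B}$ be $\Phi_N$ with the reference measure restricted to $\{a\in\mathcal B\}$. On this set, replacing $a$ and $a'$ by $a_0$ in (19) changes $c_j$ and $B$ by at most $CN\varepsilon$. The result is the model (6) for the matrix $a_0$ and the path $a_0qa_0$, plus the constant $N\lambda\xi(a_0^2)$. By Lemma 1(b),
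$$\Big|\frac1N\Phi_N^{\mathcal B}-\frac1N\log\pi_N(\mathcal B)+F_{N,a_0}(t,a_0qa_0)-\lambda\xi(a_0^2)\Big|\le C\varepsilon .$$

By (Q3), $\pi_N$ has density proportional to $(\det a)^{N-D-1}$ with respect to a fixed finite measure of full support on $\mathcal A^\circ$. (For $D=1$, this set is a single point.) Also $\max_{\mathcal A^\circ}\det a=\det I=1$, because $\operatorname{tr}a^2=D$. Since $L^n$ norms converge to the supremum norm,
$$\frac1N\log\pi_N(\mathcal B)\to\sup_{a\in\mathcal B}\log\det a .$$
Together with Proposition 4, this gives
$$\limsup_{N\to\infty}\Big|\frac1N\Phi_N^{\mathcal B}+\inf_{\mathcal B}G\Big|\le C\varepsilon .$$

Cover $\mathcal A^\circ$ by finitely many such sets. Since $c_0\le CN$, Lemma 1(c) gives $\Phi_N=\max_{\mathcal B}\Phi_N^{\mathcal B}+O(\sqrt N)$. Letting $N\to\infty$ and then $\varepsilon\to0$ proves (18) for polynomial $\xi$ and step paths $q$.

*Step 3: general $\xi$ and $q$.* Let $\xi^{(n)}$ be the truncation of $\xi$ at degree $n$, and put
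$$\delta_n=\sup_{|r|\le D}|\xi(r)-\xi^{(n)}(r)| .$$
Then $\delta_n\to0$. Note that $|\sigma\sigma'^\top/N|\le D$ on the support of $P_N$.

Adding an independent centered Gaussian field of variance at most $s^2$ to an exponent increases the expected logarithm of the partition function by an amount in $[0,s^2/2]$. Both bounds are Jensen's inequality. Hence truncating $\xi$ changes $\bar F^\lambda_N(t,q)$ by at most $(2t+1)\delta_n$ for bounded $q$. For polynomial $\xi$ and step paths, (Q4) and Lemma 1(b) give
$$|\bar F_N(t,q)-\bar F_N(t,q')|\le D\,\|q-q'\|_{L^1}.$$
By the continuity in (Q4), both estimates on $\bar F_N$ extend to $\mathcal Q_1$.

Let $q^{(n)}$ be as in (14). Replacing $(\xi,q)$ by $(\xi^{(n)},q^{(n)})$ thus changes $\bar F_N^\lambda(t,q)$ by at most
$$(2t+1)\delta_n+D\,\|q-q^{(n)}\|_{L^1},$$
uniformly in $N$. For $0\preceq p\preceq I$ we have $|apa|\le\operatorname{tr}a^2=D$. So by (2), the same replacement changes $G(a)$ by at most the same amount, uniformly in $a$. Letting $n\to\infty$ proves (18) in general.

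Finally, $G+\log\det$ is bounded and continuous on $\mathcal A^\circ$, being a uniform limit of such functions. Each sublevel set of $G$ is therefore a closed subset of $\{a\in\mathcal A^\circ:\det a\ge c\}$ for some $c>0$. This set is compact, so the infimum is attained. ∎
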